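\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Rigorous Bounds on Domain-Wall Energies and Aspect-Ratio Scaling\\
in the 2D $\pm J$ Random-Bond Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ground-state domain walls of the two-dimensional $\pm J$ Ising model
on cylinders of circumference $L$ and height $M$ are treated
rigorously, for any concentration $p$ of negative bonds. We prove
that the domain-wall energy is Gaussian whenever its standard
deviation $s$ is large compared with $L$, with an error
$O(\sqrt{L/s})$ which is uniform in $L$, $M$ and $p$. For even $L$
the Gaussian law holds level by level, with no sawtooth. Lower bounds
follow from rotating part of the sample by one lattice spacing. For a
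wall with pinned ends, the energy which cannot be assigned to either
half of the sample has mean modulus at least $J$, for every size. For
free ends and even $L$ we show that $s^2\ge J^2(M/\xi_L-2)$, where
$\xi_L$ is the length over which the cylinder forgets its boundary
spins. Hence the stiffness exponent cannot be negative if
$\xi_L=O(L)$. This last condition is not proved.
\end{abstract}

\maketitle

\section{Introduction}

The low-temperature behavior of a spin glass (SG) is governed by the
stiffness exponent $\theta$, defined through the energy
$|E_{dw}|\sim L^\theta$ of a domain wall (DW) of size $L$. In two
dimensions (2D), Gaussian bonds give $\theta\approx-0.28$. We consider
instead the Hamiltonian
\begin{equation}
H=-\sum_{\av{ij}}J_{ij}S_iS_j\,,\qquad S_i=\pm1\,,
\end{equation}
on an $L\times M$ square lattice, with independent bonds equal to $-1$
with probability $p$ and to $+1$ otherwise. Here $E_{dw}=E_p-E_{ap}$
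is the difference of the ground-state (GS) energies for periodic and
antiperiodic boundary conditions along {\bf x}, the boundaries along
{\bf y} being free.

For this model the computed DW energy saturates at a nonzero
value,\cite{HY01,KW18} so that $\theta=0$. On a torus of odd size,
parity forbids $E_{dw}=0$, and $\theta\ge0$ is
immediate.\cite{AMMP03,FH} For even sizes or free boundaries this
argument fails. Indeed about 57\% of the walls in large square samples
have zero energy.\cite{KW18}

For small aspect ratio (AR) $R=L/M$, Carter, Bray and
Moore\cite{CBM02} predicted the disorder average
\begin{equation}
\av{|E_{dw}|}\sim L^{\theta}(M/L)^{1/2}\,,
\label{eq:AR}
\end{equation}
by treating $L\times L$ blocks as independent. Fisch and
Hartmann\cite{FH} tested this numerically at $p=0.5$, down to
$R=1/32$, and also at $p=0.15$. They found a Gaussian distribution
with no sawtooth and with $\theta=0$, although they showed by an
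example that the blocks are not independent. They also discussed
whether a crossover to $\theta\approx-0.28$ could occur at smaller
$R$.

Some rigorous tools are available. Products of random max-plus
matrices with the memory-loss property of Mairesse\cite{Mai97} obey
central limit theorems,\cite{Mer} and such methods apply to one fixed
$L$. They do not control the dependence on $L$, and the local limit
theorem of Ref.~\onlinecite{Mer} excludes integer energies. Cylinders
of growing width were treated for first-passage percolation by
Chatterjee and Dey,\cite{CD13} whose idea of repeated cutting we use.

In this work we prove the Gaussian law with errors that are explicit
in $L$. We also show that parity bounds the DW energy from below even
where $E_{dw}=0$ is allowed. The latter argument plays a translation
against a parity. In this respect it resembles the
Lieb-Schultz-Mattis theorem\cite{LSM61} and its versions for
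statistical translation symmetry.\cite{KNS18}

\section{Methods}

Throughout, $L\ge3$ and $0<p<1$. The letters $C,c$ denote positive
constants independent of $L$, $M$ and $p$, and
$\|X\|=\av{X^2}^{1/2}$. The standard deviation of $E_{dw}$ is
$s=s(M)$.

We take the bonds to be $L$-periodic in $x$ and put the boundary
condition into the spins. A {\it row} is a sequence with
$S_{x+L}=\epsilon S_x$, where $\epsilon=\pm1$. {\it Layer} $k$,
$1\le k\le M$, consists of the $L$ vertical bonds between rows $k-1$
and $k$ and the $L$ horizontal bonds of row $k$. The layers are
independent and identically distributed (iid). Let $U^\epsilon$ be the
minimal number of broken bonds per period. The auxiliary row $0$ has
no horizontal bonds, so it can satisfy all its bonds and represents a
free boundary. Thus
\begin{equation}
E_{dw}=2(U^+-U^-)\,.
\end{equation}
Changing $\epsilon$ at fixed $S_1,\dots,S_L$ affects one bond per row,
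so $|E_{dw}|\le2M$. We need three further properties.

{\it Gluing.} A {\it stretch} $I$ is a set of consecutive layers, and
$E_{dw}(I)$ is its DW energy as a separate sample. If $I'$ follows
$I$, then
\[
0\le U^\epsilon(II')-U^\epsilon(I)-U^\epsilon(I')\le L/2\,.
\]
The lower bound follows by restriction. For the upper bound, join two
GSs and choose the overall sign of the second so that at most half of
the connecting bonds are broken. Therefore
\begin{equation}
|E_{dw}(II')-E_{dw}(I)-E_{dw}(I')|\le L\,.
\label{eq:glue}
\end{equation}

{\it Parity.} Let $r$ be the rotation by one lattice spacing,
$(rS)_x=S_{x-1}$, acting in the same way on bonds. Rotating bonds and
spins together preserves the number of broken bonds. For
$\chi(S)=S_1\cdots S_L$ we have
\begin{equation}
\chi(rS)=\epsilon\,\chi(S)\,.
\label{eq:rot}
\end{equation}
Suppose that a configuration of the stretch $I$ has end rows $S,S'$
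and $u$ broken bonds. Multiply $J_{ij}S_iS_j$ over all bonds of $I$,
and use $\prod_{x=1}^LS_xS_{x+1}=\epsilon$ in each row. This gives
\begin{equation}
(-1)^u=\epsilon^{|I|}\,\chi(S)\,\chi(S')\prod_{I}J_{ij}\,.
\label{eq:par}
\end{equation}

{\it Memory loss.} Let $A_I^\epsilon(S,S')$ be the minimal number of
broken bonds of $I$ when its end rows are $\pm S$ and $\pm S'$, both
signs being optimized. Since a stretch can be flipped as a whole,
\begin{equation}
A^\epsilon_{II'}(S,S'')=\min_{S'}
[A^\epsilon_I(S,S')+A^\epsilon_{I'}(S',S'')]\,.
\label{eq:prod}
\end{equation}
We call $I$ {\it opaque} if for both values of $\epsilon$
\begin{equation}
A_I^\epsilon(S,S')=f^\epsilon_I(S)+g^\epsilon_I(S')\,.
\label{eq:opaque}
\end{equation}
This is the rank-one condition of Ref.~\onlinecite{Mai97}. The
functions $f,g$ can be chosen integer valued and even under $S\to-S$.
Opacity is invariant under rotation of $I$. By Eqn.~(\ref{eq:prod}),
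the form (\ref{eq:opaque}) passes to every stretch containing $I$.

Given disjoint opaque stretches in a sample, $U^\epsilon$ is a sum of
two end terms and of one term
\begin{equation}
\min_{S,S'}[g^\epsilon_I(S)+A^\epsilon_{I_0}(S,S')+f^\epsilon_{I'}(S')]
\label{eq:split}
\end{equation}
for each pair $I,I'$ of successive ones. Here $I_0$ is the stretch
between them, and $S'=S$ if $I_0$ is empty.

Opaque stretches exist. Take $2L$ layers of positive bonds,
$\epsilon=+1$, and any end rows. Apart from the fixed cost of the
horizontal bonds of the last row, making all interior rows uniform
costs at most $L$. A nonuniform row costs at least $2$, so an optimal
configuration has at most $L/2$ nonuniform interior rows. Hence there
is a uniform row among rows $1,\dots,L$, and one among rows
$L,\dots,2L-1$. We may make everything between them uniform, flipping
the upper part if necessary, without raising the cost. Row $L$ is then
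uniform, and Eqn.~(\ref{eq:opaque}) holds for $\epsilon=+1$. For
$\epsilon=-1$ the same is true when one column of horizontal bonds is
reversed. The two patterns in succession form an opaque stretch $O$ of
$4L$ layers.

Let $\tau$ be the least $k$ for which layers $1,\dots,k$ of an
infinitely long sample are opaque. We define the {\it memory length}
\begin{equation}
\xi=\xi_L(p)=\av{\tau}\le4L\,[\min(p,1-p)]^{-8L^2}.
\label{eq:xi}
\end{equation}
By Markov's inequality, a stretch of $n_0=\lceil2\xi\rceil\le3\xi$
layers is opaque with probability at least $1/2$.

\section{Results}

\subsection{Domain-wall energy}

We begin with a wall whose ends are pinned, where no information on
$\xi$ is needed. For $\epsilon=+1$, fix all spins of rows $0$ and $M$
to $+1$. For $\epsilon=-1$, fix these rows to $r^aS^*$ and $r^bS^*$.
Here $S^*$ is the antiperiodic row with $S^*_1=\dots=S^*_L=1$, and the
positions $a,b$ are independent and uniform modulo $2L$. Let $E_{pin}$
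be the resulting difference of GS energies.

Each pinned end has a local energy of order one, whatever the value of
$\theta$, and this must be removed. Choose a height $1\le k<M$. Let
$\Lambda$ denote $a$ and the layers up to $k$, and let $\Upsilon$
denote $b$ and the remaining layers. We define
\begin{equation}
\Delta_k=E_{pin}-\av{E_{pin}|\Lambda}-\av{E_{pin}|\Upsilon}
+\av{E_{pin}}\,.
\end{equation}
This is the remainder of the best mean-square approximation of
$E_{pin}$ by a function of $\Lambda$ plus a function of $\Upsilon$. In
the droplet picture $E_{pin}$ consists of the two end energies and a
part of order $L^\theta$. That picture therefore predicts
$\Delta_{M/2}\to0$ at fixed $R$ if $\theta<0$.

\begin{theorem}\label{th:pin}
For all $L$, $M$, $p$ and $k$,
\begin{equation}
\av{|\Delta_k|}\ge1\,,\qquad P(|\Delta_k|\ge1)\ge1/2\,.
\end{equation}
\end{theorem}

{\it Proof.} Let $r\Upsilon$ be obtained by rotating the upper layers
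and replacing $b$ by $b+1$, and define $r\Lambda$ likewise. Both maps
preserve the probabilities, and
$E_{pin}(r\Lambda,r\Upsilon)=E_{pin}(\Lambda,\Upsilon)$. Averaging
over $\Lambda$ shows that $\av{E_{pin}|\Upsilon}$ is invariant under
$\Upsilon\to r\Upsilon$. Hence this map changes $\Delta_k$ and
$E_{pin}$ by the same amount. By Eqns.~(\ref{eq:rot}) and
(\ref{eq:par}),
\[
E_{pin}\equiv2(M+a+b)\pmod 4\,,
\]
so the amount is $2$ modulo $4$. Thus
$|\Delta_k(\Lambda,\Upsilon)|+|\Delta_k(\Lambda,r\Upsilon)|\ge2$ for
every sample, and the two terms have the same distribution.\proofend

Thus two neighboring subsystems remain coupled by an energy of order
$J$ at every size, even or odd.

Next, we return to free boundaries. Starting at the bottom, cut off
the shortest opaque stretch, and repeat as long as possible. Let $N$
be the number of {\it segments} obtained. If $N\ge1$, any leftover
layers are attached to the last segment.

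\begin{theorem}\label{th:free}
Let $L$ be even. Then $E_{dw}$ has the distribution of
\begin{equation}
E_0+\sum_{j=1}^{N-1}\eta_jd_j\,,
\label{eq:walk}
\end{equation}
where the $d_j$ are odd integers with $|d_j|\le L$, and the $\eta_j$
are independent fair signs, independent of $E_0$, $N$ and the $d_j$.
Consequently
\begin{gather}
s^2\ge M/\xi-2\,,\label{eq:var}\\
\av{|E_{dw}|}\ge c\sqrt{M/\xi}\quad\text{for }M\ge6\xi\,,
\label{eq:abs}\\
\left|P(E_{dw}\equiv2\bmod4)-\tfrac12\right|\le\tfrac12P(N\le1)\,.
\label{eq:saw}
\end{gather}
\end{theorem}

{\it Proof.} Rotate the bonds of segment $j$ by $\alpha_j$, where the
$\alpha_j$ are independent and uniform modulo $L$. Opacity is rotation
invariant, so the segmentation is unchanged. For a given segmentation
and given $\alpha_j$, the operation is therefore a
probability-preserving bijection. Hence the rotated sample has the
original distribution.

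Let $f_j^\epsilon,g_j^\epsilon$ belong to the unrotated segments. By
Eqn.~(\ref{eq:split}), the rotated sample has
\[
U^\epsilon=\min f_1^\epsilon+\min g_N^\epsilon
+\sum_{j=1}^{N-1}u_j^\epsilon(\gamma_j)\,,
\]
where the $\gamma_j=\alpha_{j+1}-\alpha_j$ are again independent and
uniform, and
\[
u_j^\epsilon(\gamma)=\min_S
[g_j^\epsilon(S)+f_{j+1}^\epsilon(r^{-\gamma}S)]\,.
\]
For even $L$ we have $\chi(-S)=\chi(S)$, so Eqn.~(\ref{eq:par})
applies to $A_I^\epsilon$. It shows that $(-1)^{f(S)}$ and
$(-1)^{g(S)}$ equal $\chi(S)$ up to fixed signs. By
Eqn.~(\ref{eq:rot}), $(-1)^{u_j^\epsilon(\gamma)}$ equals
$\epsilon^\gamma$ up to a fixed sign. Thus
$y_j(\gamma)=u_j^+(\gamma)-u_j^-(\gamma)$ is alternately even and odd.

Write $\gamma_j=2m_j+(1+\eta_j)/2$ and $d_j=y_j(2m_j+1)-y_j(2m_j)$.
This gives Eqn.~(\ref{eq:walk}) with odd $d_j$; for $N\le1$ the sum is
empty. The number $2d_j$ is the change of $E_{dw}$ when everything
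above one cut is rotated. The two parts keep their separate DW
energies, so $|2d_j|\le2L$ by Eqn.~(\ref{eq:glue}).

The variance over the signs alone is at least $N-1$. The lengths of
the successive shortest opaque stretches are iid copies of $\tau$, and
the first $N+1$ of them add up to more than $M$. Wald's identity gives
$\xi\av{N+1}\ge M$, which proves Eqn.~(\ref{eq:var}).

The sum $Y$ in Eqn.~(\ref{eq:walk}) is symmetric. Averaging over the
signs alone, we have $\av{Y^4}\le3\av{Y^2}^2$, and H\"older's
inequality gives
\[
\av{|E_0+Y|}\ge\av{|Y|}\ge\sqrt{(N-1)/3}\qquad(N\ge1)\,.
\]
Now $N$ is at least the number of opaque blocks among
$m=\lfloor M/n_0\rfloor$ disjoint blocks of $n_0$ layers. So $N$
dominates a binomial variable with parameters $m$ and $1/2$. If
$M\ge6\xi$, then $m\ge2$, and $N\ge\max(2,m/2)$ with probability at
least $1/4$. This proves Eqn.~(\ref{eq:abs}).

Finally, for $N\ge2$ reversing $\eta_1$ changes the energy by $2$
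modulo $4$, which proves Eqn.~(\ref{eq:saw}).\proofend

\subsection{Aspect-ratio scaling}

The Gaussian law does not require the blocks to be independent, nor
any bound on $\xi$. We measure the deviation by the Wasserstein
distance
\[
W=\sup_h\left|\Big\langle h\Big(\frac{E_{dw}-\av{E_{dw}}}{s}\Big)
\Big\rangle-\av{h(Z)}\right|,
\]
where $Z$ is a standard Gaussian and $h$ runs over the 1-Lipschitz
functions.

\begin{theorem}\label{th:clt}
For all $L$ and $p$ there are $\mu_L$ and $\sigma_L>0$ such that, for
all $M$ and all integers $j\ge0$,
\begin{gather}
|\av{E_{dw}}-\mu_LM|\le L\,,\quad|s-\sigma_L\sqrt M|\le4L\,,
\label{eq:lin}\\
P\big(|E_{dw}-\av{E_{dw}}|>7j(s+8L)\big)\le3^{-j}\,,\label{eq:tail}\\
W\le C\sqrt{L/s}\,.\label{eq:W}
\end{gather}
\end{theorem}

In particular, along any sequence of $L$, $M$, $p$ with
$s/L\to\infty$, all standardized moments tend to their Gaussian
values, and the excess kurtosis vanishes.

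{\it Proof.} Put $X_I=E_{dw}(I)-\av{E_{dw}(I)}$. By
Eqn.~(\ref{eq:glue}), the error $X_{II'}-X_I-X_{I'}$ has modulus at
most $2L$ and norm at most $L$. Divide a stretch $I$ into $n$
consecutive parts $I_i$, and glue them along a balanced binary tree.
Level $l$ of the tree contains at most $2^l$ errors. They are
independent, since they belong to disjoint stretches. Therefore
\begin{equation}
\Big\|X_I-\sum_{i=1}^nX_{I_i}\Big\|
\le L\sum_{l<\lceil\log_2n\rceil}2^{l/2}\le4L\sqrt n\,.
\label{eq:tree}
\end{equation}

For $a_m=s(m)/\sqrt m$ this gives $|a_{nm}-a_m|\le4L/\sqrt m$.
Exchanging $n$ and $m$ shows that $a_m$ is a Cauchy sequence. Its
limit $\sigma_L$ obeys $|a_m-\sigma_L|\le4L/\sqrt m$. In the same way,
the mean DW energies per layer for heights $nm$ and $m$ differ by at
most $L/m$. This proves Eqn.~(\ref{eq:lin}).

For the tails we use the stopping argument behind Ottaviani's
inequality. Fix $m$ and put $B=\sigma_L\sqrt m+4L$, so that
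$s(k)\le B$ for $k\le m$. Let $X_k$ refer to layers $1,\dots,k$ and
$X_k'$ to layers $k+1,\dots,m$. Then
\begin{gather*}
|X_k-X_{k-1}|\le B\,,\qquad|X_m-X_k-X_k'|\le B/2\,,\\
P(|X_k'|>2B)\le1/4\,.
\end{gather*}
For $t\ge0$, let $F$ be the event that $|X_k|>t+3B$ for some $k\le m$.
At the first such $k$ we have $|X_k|\le t+4B$, and $X_k'$ is
independent of the earlier layers. If $|X_k'|\le2B$, then
$t<|X_m|\le t+7B$. Since $|X_m|>t+7B$ implies $F$,
\[
P(|X_m|>t+7B)\le\tfrac14P(F)\le\tfrac13P(|X_m|>t)\,.
\]
Iteration proves Eqn.~(\ref{eq:tail}), and also
\begin{equation}
\av{|X_m|^3}\le C(\sigma_L\sqrt m+4L)^3\,.
\label{eq:third}
\end{equation}

Since $W\le2$, in Eqn.~(\ref{eq:W}) we may assume $s\ge64L$. Divide
the sample into $n=\lfloor s/L\rfloor\le M$ parts of at most $2M/n$
layers. By Eqn.~(\ref{eq:tree}), the sum of the independent $X_{I_i}$
differs from $X_M$ by at most $4\sqrt{Ls}\le s/2$ in norm. Its
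standard deviation differs from $s$ by no more than this. By
Eqns.~(\ref{eq:lin}) and (\ref{eq:third}),
$\av{|X_{I_i}|^3}\le Cs^3n^{-3/2}$.

For independent centered variables of total variance one, the
Wasserstein distance of the sum from $Z$ is at most a universal
constant times the sum of the absolute third moments.\cite{CGS11}
Hence $W\le8\sqrt{L/s}+Cn^{-1/2}$, which is Eqn.~(\ref{eq:W}).

It remains to show $\sigma_L>0$. For even $L$, Eqn.~(\ref{eq:var})
gives
\begin{equation}
\sigma_L^2\,\xi_L\ge1\,.
\label{eq:main}
\end{equation}
For odd $L$, let $Q_+$ be $L+1$ layers of positive bonds, and let
$Q_-$ be the same with one column of horizontal bonds reversed. Their
DW energies are $\mp2(L+1)$. By Eqn.~(\ref{eq:glue}), exchanging them
inside any sample changes $E_{dw}$ by at least $4$. Divide the sample
into blocks of $5L+1$ layers. Condition on the set of blocks which
have the form $OQ_\pm$, and on all layers outside these blocks. The
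remaining choices of $Q_\pm$ are independent, and their effects add by
Eqn.~(\ref{eq:split}). Their mean number is proportional to $M$, so
$\sigma_L>0$.\proofend

Theorem~\ref{th:clt} does not determine the probability of a single
level such as $E_{dw}=0$, and it would allow a sawtooth. These
questions are settled by the following result, where $\phi$ is the
standard Gaussian density.

\begin{theorem}\label{th:llt}
Let $L$ be even and $M\ge3$, and suppose that
\[
\delta=(L\xi)^{3/2}M^{-1/4}(\ln M)^3\le1\,.
\]
Then for every even integer $E$
\begin{equation}
\left|\frac s2P(E_{dw}=E)
-\phi\Big(\frac{E-\av{E_{dw}}}{s}\Big)\right|\le C\delta\,.
\label{eq:llt}
\end{equation}
\end{theorem}

{\it Proof.} The integer $D=E_{dw}/2$ has variance $v=s^2/4$. By
assumption $M\ge(L\xi)^6(\ln M)^{12}$, so that $M/(8\xi)\le v\le M^2$
by Eqn.~(\ref{eq:var}). We derive two bounds on
$\psi(t)=\av{e^{itD}}$.

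First, let $\partial_eD\in\{0,\pm1,\pm2\}$ be the change of $D$ when
bond $e$ is changed from $+1$ to $-1$. Put $q=p(1-p)$. The Efron-Stein
inequality\cite{ES81} reads
\[
v\le q\sum_e\av{(\partial_eD)^2}\le4q\sum_eP(\partial_eD\ne0)\,.
\]
Put $w=n_0\lceil3\log_2M\rceil\le16\xi\ln M$. Sort the bonds into
$2L(w+1)$ families, by their position within the layer and by the
layer index modulo $w+1$. Some family, whose bonds we call marked, has
\[
\sum_{e\ {\rm marked}}P(\partial_eD\ne0)\ge\lambda
\equiv\frac{v}{8qL(w+1)}\ge2\,.
\]
Successive marked layers are separated by gaps of $w$ layers. Each
such gap fails to be opaque with probability at most $M^{-3}$. Hence
the event $G$ that all are opaque has probability at least $1-M^{-2}$.

For marked $e$, let $z_e$ be the value of $\partial_eD$ in the small
sample made of the layer of $e$ and the two adjacent unmarked
stretches. Neither $G$ nor the $z_e$ depend on the marked bonds. On
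$G$, Eqn.~(\ref{eq:split}) shows that $D$ is a function of the
unmarked bonds plus $\sum_ez_e(1-J_e)/2$. In particular
$\partial_eD=z_e$ on $G$.

The number $K$ of nonzero $z_e$ thus has
$\av K\ge\lambda-1\ge\lambda/2$. Its variance is at most $3\av K$,
because only neighboring $z_e$ are dependent. Chebyshev's inequality
gives $P(K<\lambda/4)\le24/\lambda$. For $z=\pm1,\pm2$,
\[
|1-p+pe^{itz}|^2=1-4q\sin^2(tz/2)\le e^{-q\sin^2t}\,.
\]
Averaging first over the marked bonds, we obtain
\begin{equation}
|\psi(t)|\le\exp\Big(-\frac{v\sin^2t}{64L(w+1)}\Big)+\frac{CLw}{v}\,.
\label{eq:psi1}
\end{equation}

This bound fails near $t=\pi$, where a sawtooth would appear. There we
use Eqn.~(\ref{eq:walk}). If $|t-\pi|\le1/L$ and $d$ is odd with
$|d|\le L$, then $|\cos(td/2)|=|\sin((\pi-t)d/2)|\le1/2$. With the
binomial bound on $N$ this gives
\begin{equation}
|\psi(t)|\le\av{2^{1-N}}\le2\,(3/4)^{\lfloor M/n_0\rfloor}\,.
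\label{eq:psi2}
\end{equation}

Let $\tilde\psi(u)$ be the characteristic function of
$(D-\av D)/\sqrt v$. By Fourier inversion, $2\pi$ times the left side
of Eqn.~(\ref{eq:llt}) is at most
\[
\int_{|u|\le\pi\sqrt v}|\tilde\psi(u)-e^{-u^2/2}|\,du
+\int_{|u|>\pi\sqrt v}e^{-u^2/2}\,du\,.
\]
Put $u_0=\sqrt{Lw}\,\ln M\le\pi\sqrt v/2$. Since
$|\tilde\psi(u)-e^{-u^2/2}|\le2|u|W$, the range $|u|\le u_0$
contributes at most
\[
Cu_0^2\sqrt{L/s}\le CL^{3/2}\xi^{5/4}M^{-1/4}(\ln M)^3\le C\delta\,.
\]
For $|u|>u_0$ we set $t=u/\sqrt v$ and bound the terms separately.
\begin{itemize}
\item The Gaussian, and the first term of Eqn.~(\ref{eq:psi1}) for
$|t|\le\pi/2$, give at most $C\sqrt{Lw}\,e^{-c(\ln M)^2}$.
\item For $\pi/2\le|t|\le\pi-1/L$ that term gives at most
$CMe^{-cv/(L^3w)}\le CMe^{-c\sqrt M}$.
\item The second term of Eqn.~(\ref{eq:psi1}) gives at most
$CLw/\sqrt v\le CL\xi^{3/2}M^{-1/2}\ln M$.
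\item For $\pi-1/L\le|t|\le\pi$, Eqn.~(\ref{eq:psi2}) gives at most
$CMe^{-c\sqrt M}$.
\end{itemize}
Each of these is at most $C\delta$.\proofend

At $p=1/2$, reversing a column of horizontal bonds preserves the
probabilities and changes the sign of $E_{dw}$, so $\av{E_{dw}}=0$.
For fixed even $L$ the probability of a zero-energy wall is then
asymptotic to $\sqrt{2/(\pi\sigma_L^2M)}$. Moreover,
Eqns.~(\ref{eq:W}) and (\ref{eq:llt}) give the parameter-free relation
\begin{equation}
P(E_{dw}=0)\,\av{|E_{dw}|}=2/\pi+O(\delta)\,.
\end{equation}
The entries of Tables I and II of Ref.~\onlinecite{FH} have the
products $0.638$ at $R=1/16$ and $0.634$ at $R=1/32$, while
$2/\pi\approx0.637$. Those samples are much shorter than our error
bounds require.

\subsection{Discussion of AR scaling}

One might expect quantization to become irrelevant once
$|E_{dw}|\gg1$. Fisch and Hartmann\cite{FH} observed that it does not,
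and suggested topological order as the cause. Theorem~\ref{th:free}
gives a direct mechanism. The relevant quantum is that of a single
junction between opaque segments. Each junction adds a variance of at
least $J^2$, however large the total energy is.

This restricts any crossover to $\theta<0$. If the width obeys
Eqn.~(\ref{eq:AR}), then $\sigma_L^2\sim L^{2\theta-1}$. If also
$\xi_L\sim L^z$, Eqn.~(\ref{eq:main}) becomes
\begin{equation}
\theta\ge(1-z)/2\,.
\end{equation}
The value $\theta\approx-0.28$ would require the cylinder to remember
its boundary spins over a length of at least $L^{1.56}$.

AR scaling assumes instead that $L$ is the only length scale, which we
formulate as $\xi_L=O(L)$. Under this assumption Eqn.~(\ref{eq:abs})
gives $\av{|E_{dw}|}\ge{\rm const}\times R^{-1/2}$ for small $R$,
uniformly in even $L$. For a nonzero plateau less is needed, since
Eqn.~(\ref{eq:saw}) implies
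\begin{equation}
\av{|E_{dw}|}\ge P(N\ge2)\ge P(\tau\le M/2)^2\,.
\end{equation}

We have not proved $\xi_L=O(L)$, and our only bound is
Eqn.~(\ref{eq:xi}). The four theorems need no such assumption, but the
plateau of the {\it free-boundary} DW energy at fixed $R$ remains
conditional on it. We also do not prove the opposite inequality
$\theta\le0$, or the existence of a limit as $L\to\infty$.

\section{Summary}

We have proved that the DW energy of the 2D $\pm J$ model becomes
Gaussian on long cylinders, for every $p$ and every circumference,
although neighboring blocks are not independent. The error is at most
$C\sqrt{L/s}$. For even $L$ the convergence holds for each energy
level, which accounts for the observed absence of a sawtooth and for
the $M^{-1/2}$ decay of the zero-energy probability at $p=1/2$.

Rotating part of the sample by one lattice spacing changes the parity
of the DW energy when the ends are pinned or screened. With pinned
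ends, the two halves of a sample are therefore coupled by at least $J$
on average, at every size. With free ends and even $L$, the variance
grows by at least $J^2$ per memory length. A negative stiffness
exponent is thus excluded unless this length grows faster than $L$.

\end{document}
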